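\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\ZZZ{\mathbb Z}
\def\QQQ{\mathbb Q}
\def\RRR{\mathbb R}
\def\FFF{\mathbb F}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\susp{\mathbf S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Free actions on $K$-homology spheres]{Free actions of finite groups\\
  on $K$-homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Smith, $(\ZZZ/p)^2$ cannot act freely on a homology sphere.
  The Halperin--Carlsson conjecture predicts more generally that a free action
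  of~$(\ZZZ/p)^r$ requires total Betti number at least~$2^r$.
  We show that no restriction of this kind exists in $K$-theory:
  every finite group acts freely on a manifold with the integral $K$-theory
  of a sphere. Moreover, for all $n$ and~$r$ there is a finite free
  $(\ZZZ/p)^r$-complex whose $n$-th Morava $K$-theory has dimension~$2^{n+1}$.
  Smith's theorem itself is shown to hold for Morava $K$-theory
  of height~$n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $G$ be a finite group. A $G$-complex is a $G$-CW~complex.
We write $K_*(-)$ for complex $K$-homology with integral coefficients and
$K(i)_*(-)$ for the $i$-th Morava $K$-theory at a prime~$p$.
The coefficients of~$K(i)$ form a graded field, over which dimensions are taken.
Thus $K(0)$ is rational homology, and $K(1)$ is a summand of $K$-theory mod~$p$.
For a fixed finite complex~$X$ and large~$i$ one has
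$\dim K(i)_*(X)=\dim H_*(X;\FFF_p)$.

Smith~\cite{Smith:44} proved that a group acting freely on a
finite-dimensional complex with the homology of a sphere contains
no subgroup~$(\ZZZ/p)^2$, and Swan~\cite{Swan:60} proved the converse.
The Halperin--Carlsson conjecture asserts that
\begin{equation}\label{HC}
  \dim H_*(X;\FFF_p)\ge 2^r
\end{equation}
for each non-empty finite free $(\ZZZ/p)^r$-complex~$X$, and likewise for the
torus~$(S^1)^r$ and rational coefficients,
see \cite{Carlsson:86} and~\cite{AlldayPuppe:93}.
It contains the conjecture that $(\ZZZ/p)^r$ cannot act freely
on a product of fewer than $r$~spheres.
VandeBogert~\cite{VandeBogert:26} has recently established~\eqref{HC} for~$p=2$.

We ask what remains of these statements in $K$-theory and Morava $K$-theory.
Fix $n\ge1$, and let $h_*$ be the direct sum of the theories~$K(i)_*$
for all primes and all~$0\le i\le n$. An \emph{$h$-equivalence} is a map
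inducing an isomorphism in~$h_*$, and a space is \emph{$h$-acyclic}
if the map to a point is an $h$-equivalence. For~$n=1$ the $h$-equivalences are
exactly the maps that induce isomorphisms in integral $K$-homology.

\begin{theorem}\label{main-result}
  Let $G$ be a finite group. If $n>1$, assume that its Sylow subgroups
  are abelian. Then there are a product~$P$ of $n$~odd-dimensional spheres
  and connected smooth manifolds $Z$,~$N$ and~$M$ such that $G$ acts freely
  and smoothly on each of $Z\times P$, $N\times P$ and~$M\times P$, and
  such that the following holds:
  \def\theenumi{\roman{enumi}}
  \begin{enumerate}
  \item \label{open}
    $Z$ is simply connected and $h$-acyclic.
  \item \label{compact}
    $N$ is compact with boundary, and there is an $h$-equivalence~$N\to S^1$.
  \item \label{closed}
    $M$ is closed, $K_0(M)\cong K_1(M)\cong\ZZZ^2$,
    and $\dim K(i)_*(M)=4$ for all primes and all~$i\le n$.
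  \end{enumerate}
\end{theorem}

The point is that the number of spheres depends on the height~$n$ alone
and not on the rank of~$G$. We single out two cases.

\begin{corollary}\label{main-corollary}$ $
  \begin{enumerate}
  \item \label{K-sphere}
    Every finite group acts freely and smoothly on a manifold~$X$
    which admits a map~$X\to S^d$, $d$~odd, inducing an isomorphism
    in integral $K$-theory.
  \item \label{HC-fails}
    For all $p$,~$n$ and~$r$ there is a finite free $(\ZZZ/p)^r$-complex~$X$
    with $\dim K(n)_*(X)=2^{n+1}$.
  \end{enumerate}
\end{corollary}

Hence the analogue of~\eqref{HC} is false at every finite height and
at every prime, including~$p=2$, and it stays false if $2^r$ is replaced
by any unbounded function of~$r$.
The first part of the corollary does not extend to higher heights:

\begin{theorem}\label{Smith-height-two}
  Let $n\ge2$. There is no finite-dimensional free $(\ZZZ/p)^2$-complex~$X$
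  with $\dim K(n)_*(X)=2$, where $K(n)$ is taken at the prime~$p$.
\end{theorem}

\medskip

Our starting point was the paper~\cite{FranzPuppe:07} of Franz and Puppe.
They carry an exact sequence of Atiyah's~\cite{Atiyah:74} for torus actions
over from $K$-theory to integral cohomology, and they point out that
isotropy groups with two finite cyclic factors are an obstacle.
The proof of Theorem~\ref{main-result} shows how differently the two theories
treat such subgroups: non-cyclic isotropy groups of a finite group action
can be removed, by taking the product with~$Z$, without any effect on $K$-theory.

At height~$0$ the result is known. Every finite group acts freely
on a rational homology sphere, see Browder--Hsiang~\cite{BrowderHsiang:78}
and Cooper--Long~\cite{CooperLong:00}.
Smith theory for Morava $K$-theories has been developed by
Barthel--Hausmann--Naumann--Nikolaus--Noel--Stapleton~\cite{BHNNNS:19},
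Kuhn--Lloyd~\cite{KuhnLloyd:24} and Balderrama--Kuhn~\cite{BalderramaKuhn:24}.
We use one example from~\cite{BHNNNS:19} as input.
That example is a spectrum, and the spaces representing it have fixed points.
Most of our work consists in passing from there to a finite complex
all of whose isotropy groups are small. (The action on~$Z$ is of the kind
asked for in~\cite[Question~4.2]{BalderramaKuhn:24}.)
The telescope and the mapping torus in Section~\ref{spaces}
are modelled on constructions of Conner--Floyd~\cite{ConnerFloyd:59}
and Mather~\cite{Mather:65}.
The last step, removing abelian isotropy groups of rank at most~$n$ with $n$~spheres,
is due to \"Unl\"u--Yal\c c\i n~\cite{UnluYalcin:13}, following a method of
Adem--Smith~\cite{AdemSmith:01}.

\begin{remark}
  We do not decide the Halperin--Carlsson conjecture for ordinary homology,
  either for odd~$p$ or for tori. Corollary~\ref{main-corollary} shows
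  that \eqref{HC} cannot be obtained from a lower bound
  for Morava $K$-theory of some fixed height.
\end{remark}

\begin{remark}\label{non-compact}
  The manifold~$Z$ is not compact, and its ordinary homology need not be
  finitely generated. Among finite complexes, Theorem~\ref{main-result}
  gives for every~$G$ one with the $K$-theory of~$S^1\times S^d$. We do not know whether
  the circle can be avoided.
\end{remark}

\section{Some stable homotopy theory}
\label{stable}

\noindent
In this section and the next one, $\cF$ is a non-empty family of subgroups
of~$G$, closed under conjugation and under passage to subgroups.

Let $\cS$ be the Spanier--Whitehead category of finite pointed $G$-complexes.
Only the ordinary suspension~$\Sigma$ is inverted in~$\cS$,
not suspension by representations.
This is a triangulated category with an exact smash product, and
\begin{equation}\label{maps-from-cells}
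  \cS(\Sigma^jG/H_+,A)=\pi_j^s(A^H).
\end{equation}
The reduced homology~$\tilde h_*$ of the underlying complex is a homological
functor on~$\cS$. Its kernel~$\cA$ is a thick subcategory.

By a \emph{cell of dimension~$j$} we mean an object~$\Sigma^jG/H_+$
with~$H\in\cF$ and~$j\in\ZZZ$. We say that $W$ is \emph{built from}
the cells~$e_1$,~\ldots,~$e_s$ if there is an exact triangle~$e_1\to W\to W'$
with $W'$ built from~$e_2$,~\ldots,~$e_s$; for~$s=0$ we require~$W=0$.
By the octahedral axiom, the objects built from cells form a triangulated
subcategory~$\cC$. Both $\cA$ and~$\cC$ are closed under smash products with
arbitrary objects of~$\cS$. For~$\cC$ this holds because
all isotropy groups of~$G/H\times G/L$ lie in~$\cF$ if $H$ does.

For a non-empty $G$-complex~$X$ let $\susp X=CX/X$ be the unreduced suspension.
It is the mapping cone of~$X_+\to S^0$ and therefore comes with
a map~$S^0\to\susp X$. For joins one has
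$\susp(X*Y)=\susp X\wedge\susp Y$ under~$S^0$. We set
$$
  D=\coprod_{H\in\cF}G/H,\qquad
  D_m=D*\cdots*D\ \hbox{($m$ factors)},\qquad
  U=\susp D,
$$
so that $\susp D_m=U^m$ is the $m$-th smash power of~$U$.
Let $u^m\colon S^0\to U^m$ be the canonical map.

\begin{lemma}\label{smash-U}
  Let $W\in\cC$.
  \begin{enumerate}
  \item \label{smash-U-1}
    The morphism~$1\wedge u^m\colon W\to W\wedge U^m$ vanishes for large~$m$.
  \item \label{smash-U-2}
    There is a~$w$ such that, for every~$m$, the object~$W\wedge U^m$
    is built from cells of dimensions between $m-w$ and~$m+w$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each~$H\in\cF$ fixes a point of~$D$. Hence $u^1$ is $H$-equivariantly
  null-homotopic, and with this point as base point
  $U$ is $H$-homotopy equivalent to~$S^1\wedge D$.

  The first fact gives~(\ref{smash-U-1}) for a cell, with~$m=1$.
  Let $W'\to W\to W''$ be an exact triangle such that the claim holds
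  for $W'$ and~$W''$ with exponents $m'$ and~$m''$. By naturality,
  $W\to W\wedge U^{m'}$ vanishes on~$W'$, so it factors through~$W''$.
  Again by naturality, its composition with~$1\wedge u^{m''}$ is zero.
  Induction on the number of cells now proves~(\ref{smash-U-1}).

  The second fact shows that
  $G/H_+\wedge U^m\cong G_+\wedge_H(S^m\wedge D^{\wedge m})$
  is a wedge of cells of dimension~$m$.
  This implies~(\ref{smash-U-2}).
\end{proof}

\begin{lemma}\label{refine}
  Let $s\colon V\to W$ be an $h$-equivalence in~$\cS$ with~$W\in\cC$.
  Then there is an $h$-equivalence~$W'\to V$ with~$W'\in\cC$.
\end{lemma}

\begin{proof}
  Let $f\colon W\to A$ be the morphism to the cone of~$s$, so that $A\in\cA$.
  For large~$m$ we have
  $(1\wedge u^m)f=(f\wedge1)(1\wedge u^m)=0$
  by Lemma~\ref{smash-U}\,(\ref{smash-U-1}).
  Therefore $f$ factors through~$B=A\wedge(D_m)_+$, which lies in~$\cA\cap\cC$.
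  Let $W'\in\cC$ be the fibre of~$W\to B$. Then $W'\to W$ is an $h$-equivalence.
  It lifts to~$V$ because its composition with~$f$ vanishes.
\end{proof}

We will impose the following condition on~$\cF$:
\begin{equation}\label{condition}
  \parbox{0.8\textwidth}{Each subgroup~$H\notin\cF$ has a finite pointed
  $H$-complex~$A$ such that $\tilde h_*(A)=0$ and $\tilde H_*(A^H;\QQQ)\ne0$.}
\end{equation}

\begin{lemma}\label{generation}
  If \eqref{condition} holds, then the thick subcategory~$\cT$
  generated by $\cA$ and~$\cC$ is all of~$\cS$.
\end{lemma}

\begin{proof}
  We show $G/H_+\in\cT$ by induction on the order of~$H$. We may assume
  $H\notin\cF$. Take $A$ as in~\eqref{condition} and consider the exact triangle
  $$
    G/H_+\wedge A^H\longrightarrow G_+\wedge_HA
    \longrightarrow G_+\wedge_H(A/A^H).
  $$
  The middle term lies in~$\cA$. Away from the base point, the last term has
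  isotropy groups of smaller order than~$H$, hence it lies in~$\cT$.
  So $G/H_+\wedge A^H\in\cT$.

  The finite spectra~$F$ with $G/H_+\wedge F\in\cT$ form a thick subcategory of the
  category of (non-equivariant) finite spectra. A thick subcategory containing a
  spectrum with non-zero rational homology contains~$S^0$. This is a case of the
  thick subcategory theorem of Hopkins--Smith~\cite{HopkinsSmith:98};
  see \cite[Section~9]{Balmer:10} for the integral version.
\end{proof}

\begin{proposition}\label{stable-pair}
  Assume~\eqref{condition}. Then there are objects $W$,~$W'\in\cC$,
  morphisms $W\to S^0$ and~$W'\to S^0$ with cones $C$ and~$C'$,
  and two morphisms $\alpha$,~$\beta\colon C'\to C$ under~$S^0$
  such that $\tilde h_*(\alpha)$ is bijective and $\tilde h_*(\beta)=0$.
\end{proposition}

\begin{proof}
  We use the Verdier quotient~$\cQ=\cS/\cA$, through which $\tilde h_*$ factors.
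  Each morphism in~$\cQ$ has the form~$fs^{-1}$ with $s$ an $h$-equivalence, and two
  morphisms of~$\cS$ agree in~$\cQ$ if and only if they agree after precomposition
  with an $h$-equivalence. For morphisms starting at an object of~$\cC$,
  Lemma~\ref{refine} allows us in both statements to choose an $h$-equivalence
  with source in~$\cC$.

  It follows that the objects of~$\cQ$ which are isomorphic to objects of~$\cC$
  form a triangulated subcategory. Their retracts then form a thick subcategory,
  which is all of~$\cQ$ by Lemma~\ref{generation}. Thus we have~$W\in\cC$ and
  morphisms $\sigma\colon S^0\to W$ and~$\pi\colon W\to S^0$ in~$\cQ$
  with~$\pi\sigma=1$. After replacing $W$ by an $h$-equivalent object of~$\cC$,
  we may assume that $\pi$ is a morphism of~$\cS$.

  Write $\sigma\pi=ba^{-1}$, where $a$,~$b\colon W'\to W$ are morphisms of~$\cS$,
  $W'\in\cC$, and $a$ is an $h$-equivalence. In~$\cQ$ we have $b=\sigma\pi a$,
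  hence $\pi b=\pi a$. Replacing $W'$ once more, we get $\pi b=\pi a$ in~$\cS$.
  Call this morphism~$\pi'$, and let $C$ and~$C'$ be the cones of $\pi$ and~$\pi'$.
  We complete $(a,1)$ and~$(b,1)$ to morphisms $(a,1,\alpha)$ and~$(b,1,\beta)$
  from the triangle~$W'\to S^0\to C'$ to the triangle~$W\to S^0\to C$.

  By the five lemma, $\alpha$ is an $h$-equivalence. Since $\pi_*$ and~$\pi'_*$
  are surjective, the boundary maps identify $\tilde h_{*+1}(C)$ with~$\ker\pi_*$
  and $\tilde h_{*+1}(C')$ with~$\ker\pi'_*$. Under these identifications
  $\beta_*$ is the restriction of~$b_*=\sigma_*\pi'_*$ to~$\ker\pi'_*$, which is zero.
\end{proof}

\section{Back to spaces}
\label{spaces}

\noindent
A pointed $G$-complex has a fixed point, so we have to desuspend
the objects found above. Smashing with a power of~$U$
will move them into the stable range.

Let $c\ge1$. We call a finite $G$-complex~$X$ \emph{$c$-admissible} if
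its isotropy groups lie in~$\cF$, $\dim X\le2c$, and
$X^H$ is $c$-connected (in particular non-empty) for all~$H\in\cF$.

\begin{lemma}\label{desuspension}
  Let $X$ and~$X'$ be $c$-admissible.
  \begin{enumerate}
  \item \label{desuspension-1}
    Let $f\colon V\to\susp X$ be a morphism in~$\cS$, where $V$ is built from cells
    of dimensions between $c+1$ and~$2c$. Then there is a $c$-admissible~$Y\supset X$
    such that $\susp Y$ is isomorphic under~$\susp X$ to the cone of~$f$.
  \item \label{desuspension-2}
    Each morphism~$\susp X'\to\susp X$ under~$S^0$ in~$\cS$
    is the suspension of a $G$-map $X'\to X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (\ref{desuspension-1})
  We use induction on the number of cells. Let $e\to V\to V'$ be an exact triangle
  where $e=\Sigma^jG/H_+$ is the first cell. By~\eqref{maps-from-cells},
  the composition~$e\to\susp X$ is an element of~$\pi^s_j(\susp X^H)$.
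  By Freudenthal's theorem it is the suspension of a map~$S^{j-1}\to X^H$.
  Attach $G/H\times D^j$ to~$X$ along this map, where $D^j$ denotes the $j$-disc.
  The result~$X_1$ is $c$-admissible because $c+1\le j\le2c$,
  and $\susp X_1$ is the cone of~$e\to\susp X$.
  The octahedral axiom identifies the cone of~$f$, under~$\susp X$,
  with the cone of a morphism~$V'\to\susp X_1$,
  to which the induction hypothesis applies.

  (\ref{desuspension-2})
  For large~$k$ the morphism is represented by a $G$-map
  $\Sigma^k\susp X'\to\Sigma^k\susp X$ which is compatible up to homotopy
  with the inclusions of~$S^k$. By homotopy extension we can make it strictly
  compatible. Its adjoint is a $G$-map~$\susp X'\to\Omega^k\Sigma^k\susp X$ under~$S^0$.
  Such maps are the same as $G$-maps from~$X'$ to the space~$\Pi$
  of paths in~$\Omega^k\Sigma^k\susp X$ which join the images of the two points
  of~$S^0$. In the same way, the identity of~$\susp X$ gives
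  a $G$-map~$\eta\colon X\to\Pi$.

  Let $H\in\cF$. A choice of base point in~$X^H$ identifies $\eta^H$,
  up to homotopy equivalence, with the suspension
  map~$X^H\to\Omega^{k+1}\Sigma^{k+1}X^H$. By Freudenthal's theorem this map
  is $(2c+1)$-connected. Since $X'$ has dimension at most~$2c$ and isotropy
  groups in~$\cF$, any $G$-map~$X'\to\Pi$ can be lifted through~$\eta$
  up to homotopy, one equivariant cell at a time. The suspension of the lift
  is the given morphism.
\end{proof}

\begin{proposition}\label{small-isotropy}
  Assume~\eqref{condition}. Then there are a finite connected $G$-complex~$Y$
  with isotropy groups in~$\cF$ and a $G$-invariant $h$-equivalence~$Y\to S^1$
  such that the induced infinite cyclic cover~$\tilde Y$
  is simply connected and $h$-acyclic.
\end{proposition}

\begin{proof}
  We start with the data of Proposition~\ref{stable-pair}. Choose a~$w\ge1$
  satisfying Lemma~\ref{smash-U}\,(\ref{smash-U-2}) for both $W$ and~$W'$,
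  and set $m=3w+2$ and~$c=2w+1$. For~$H\in\cF$ the space~$(D_m)^H$ is a join
  of $m$~non-empty sets, hence $(m-2)$-connected. As $m-2\ge c$ and
  $\dim D_m=m-1\le2c$, the complex~$D_m$ is $c$-admissible.

  Now $C\wedge U^m$ is the cone of~$W\wedge U^m\to U^m=\susp D_m$, and
  $W\wedge U^m$ is built from cells of dimensions between $m-w=c+1$ and~$m+w=2c$.
  The same holds for $C'$ and~$W'$. Lemma~\ref{desuspension} therefore provides
  $c$-admissible complexes $X$ and~$X'$ with
  $$
    \susp X\cong C\wedge U^m,\qquad\susp X'\cong C'\wedge U^m
  $$
  under~$S^0$, together with cellular $G$-maps $f$,~$g\colon X'\to X$
  whose suspensions are $\alpha\wedge1$ and~$\beta\wedge1$.
  Non-equivariantly, $U^m$ is a wedge of spheres. So $f_*$ is bijective
  on reduced $h$-homology, and $g_*$ is zero there.

  Define
  $$
    Y=\bigl(X\sqcup X'\times[0,1]\bigr)\big/
      \bigl((x,0)\sim f(x),\ (x,1)\sim g(x)\bigr).
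  $$
  This is a finite connected $G$-complex with isotropy groups in~$\cF$.
  Collapsing $X$ and~$X'$ to points gives an invariant map~$Y\to S^1$.
  Non-equivariantly, $\Sigma^\infty Y_+$ is the cofibre
  of~$f-g\colon\Sigma^\infty X'_+\to\Sigma^\infty X_+$, and similarly for~$S^1$.
  Hence the relative $h$-homology of the map~$Y\to S^1$ lies in a long exact sequence with
  $$
    f_*-g_*=f_*\colon\tilde h_*(X')\longrightarrow\tilde h_*(X).
  $$
  This is an isomorphism, so $Y\to S^1$ is an $h$-equivalence.

  The cover~$\tilde Y$ consists of copies of~$X$ indexed by~$\ZZZ$,
  consecutive ones being joined by a copy of~$X'\times[0,1]$.
  It is simply connected because $X$ and~$X'$ are. The previous argument applies
  to~$\tilde Y\to\RRR$, with
  $$
    f_*-\tau g_*=f_*\colon\bigoplus_\ZZZ\tilde h_*(X')
    \longrightarrow\bigoplus_\ZZZ\tilde h_*(X),
  $$
  where $\tau$ is the shift. Thus $\tilde Y$ is $h$-acyclic.
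\end{proof}

\section{Proof of Theorem~\protect\ref{main-result}}
\label{proof-main-result}

\noindent
Let $\cF_j$ be the family of abelian subgroups of~$G$ which have prime power order
and rank at most~$j$. We first verify condition~\eqref{condition} for~$\cF_n$.
Then we pass from $\cF_n$ to~$\cF_0=\{1\}$ by means of sphere bundles.

\begin{lemma}\label{condition-holds}
  If $n=1$, or if all Sylow subgroups of~$G$ are abelian,
  then $\cF_n$ satisfies~\eqref{condition}.
\end{lemma}

\begin{proof}
  Let $H\notin\cF_n$. In this proof we work with genuine $H$-spectra.
  A finite $H$-CW~spectrum~$F$ becomes, after suspension by a representation,
  the suspension spectrum of a finite pointed $H$-complex~$A$. Its geometric
  fixed point spectrum~$\Phi^HF$ is then a shift of~$\Sigma^\infty A^H$.
  So it is enough to find an~$F$ whose underlying spectrum is $h$-acyclic
  while $\Phi^HF$ has non-zero rational homology.
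  Recall that a virtual finite $H$-set~$x$ defines a self-map of the
  sphere spectrum. This map has degree~$|x|$ on the underlying sphere and
  degree~$|x^H|$ on geometric fixed points. We write $S/x$ for its cofibre.

  Suppose that the order of~$H$ is not a prime power. The indices of the Sylow
  subgroups~$H_p$ have no common divisor, so there is an~$x=\sum_pa_p[H/H_p]$
  with~$|x|=1$. As all~$H_p$ are proper subgroups, $|x^H|=0$. Hence $F=S/x$ is
  non-equivariantly contractible, and $\Phi^HF=S^0\vee S^1$.

  Suppose now that $H$ is a $p$-group. By assumption, either $n=1$ and $H$ is
  not cyclic, or $H$ is abelian of rank~$>n$. In both cases $H$ maps
  onto~$V=(\ZZZ/p)^{n+1}$. Since we can pull back a $V$-complex to~$H$,
  we may assume~$H=V$. According to~\cite[Theorem~2.2]{BHNNNS:19},
  which rests on work of Arone, Dwyer, Lesh and Mahowald,
  there is a compact $p$-local $V$-spectrum~$F_0$ whose underlying spectrum
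  is $K(i)$-acyclic at~$p$ for~$0\le i\le n$, and such that $\Phi^VF_0$ is
  rationally non-trivial. (Another construction is given in~\cite{KuhnLloyd:24}.)

  It remains to take care of the other primes. Being compact, $F_0$ is the image
  of an idempotent~$\varepsilon$ on the $p$-localisation of a finite $V$-CW~spectrum~$F_1$.
  For some integer~$k$ prime to~$p$ the map~$k(1-\varepsilon)$ comes from a self-map of~$F_1$.
  The cofibre~$F_2$ of that self-map is finite, and its $p$-localisation
  is~$F_0\vee\Sigma F_0$. Put $F=F_2\wedge S/x$, where $x$ is the free $V$-orbit.
  The underlying spectrum of~$S/x$ is the Moore spectrum mod~$p^{n+1}$.
  Hence that of~$F$ is $h$-acyclic.
  Finally, $\Phi^VF=\Phi^VF_2\wedge(S^0\vee S^1)$ is rationally non-trivial.
\end{proof}

The next lemma is essentially~\cite[Proposition~3.3]{UnluYalcin:13}.
We include a proof of the version we need. It uses the following case of a theorem
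of L\"uck and Oliver~\cite[Theorem~2.7]{LuckOliver:01}.
Let $\chi$ be a class function on~$G$ whose restriction to each member~$H$
of a family~$\cF$ is the character of a complex representation~$V_H$,
and let $B$ be a finite $G$-complex with isotropy groups in~$\cF$.
Then there are a~$k>0$ and a complex $G$-vector bundle over~$B$ whose fibre
at each~$b\in B$ is isomorphic to~$(V_{G_b})^{\oplus k}$.

\begin{lemma}\label{one-sphere}
  Let $B$ be a compact smooth $G$-manifold, possibly with boundary,
  with isotropy groups in~$\cF_j$ for some~$j\ge1$. Then, for some odd~$d$, there is a
  smooth $G$-action on~$B\times S^d$ which covers the action on~$B$ and has
  isotropy groups in~$\cF_{j-1}$.
\end{lemma}

\begin{proof}
  Set $\nu=|G|\prod_p(p^j-1)$, where $p$ runs through the primes dividing~$|G|$.
  Define a class function by
  $$
    \chi(g)=\left\{\begin{array}{ll}
      \nu & \text{if $g=1$,}\\
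      -\nu/(p^j-1) & \text{if $g$ has prime order $p$,}\\
      0 & \text{otherwise.}
    \end{array}\right.
  $$
  Let $H\in\cF_j$ be a $p$-group of rank~$s$, and let $H[p]$ be its subgroup
  of elements of order at most~$p$. For an irreducible character~$\psi$ of~$H$ we get
  $$
    \langle\chi|_H,\psi\rangle
    =\frac{\nu}{|H|\,(p^j-1)}\Bigl(p^j-\sum_{g\in H[p]}\overline{\psi(g)}\Bigr).
  $$
  The sum equals $p^s$ if $\psi$ is trivial on~$H[p]$, and $0$ otherwise.
  Hence $\chi|_H$ is the character of a representation~$V_H$,
  and $V_H$ has no non-zero fixed vector if~$s=j$.

  By~\cite{Illman:78}, $B$ is a finite $G$-complex. So is its join~$B*G$ with a free
  orbit, and the isotropy groups of the join still lie in~$\cF_j$.
  We apply the theorem of L\"uck and Oliver to~$B*G$ and restrict the resulting
  bundle to~$B$. This gives a $G$-vector bundle~$\xi$, which we may take to be smooth
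  and equip with an invariant metric. If one forgets the action, $\xi$ is trivial
  because the inclusion~$B\to B*G$ is null-homotopic. So its sphere bundle is
  diffeomorphic to~$B\times S^d$ over~$B$, with $d$ odd.
  The isotropy group~$L$ of a unit vector over~$b$ is contained in~$G_b$,
  and $V_L$ has a non-zero fixed vector. Therefore $L\in\cF_{j-1}$.
\end{proof}

We can now prove the theorem. By Lemma~\ref{condition-holds} we may apply
Proposition~\ref{small-isotropy} to~$\cF_n$. Replace the resulting complex~$Y$ by a
$G$-homotopy equivalent finite simplicial complex, embed it equivariantly into a
non-zero real representation, and let $N$ be an invariant smooth regular neighbourhood.
Then $N$ is a compact connected parallelisable $G$-manifold with boundary,
$G$-homotopy equivalent to~$Y$. Its isotropy groups lie in~$\cF_n$
since it maps equivariantly to~$Y$. The composition~$N\to Y\to S^1$
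is an invariant $h$-equivalence.

Applying Lemma~\ref{one-sphere} for~$j=n$,~\ldots,~$1$, we obtain
a product~$P$ of $n$~odd-dimensional spheres and a free smooth action
on~$N\times P$ which covers the action on~$N$. This proves~(\ref{compact}).

The map~$N\times P\to S^1$ is invariant, so the action lifts to a free action on the
infinite cyclic cover~$\tilde N\times P$. The interior~$Z$ of~$\tilde N$
is homotopy equivalent to~$\tilde Y$. This proves~(\ref{open}).

Finally, let $M$ be the double of~$N$. Then $M\times P$ is the double of~$N\times P$
and inherits a free smooth action. The manifold~$M$ retracts onto~$N$,
and $M/N=N/\partial N$. Since $N$ is parallelisable, Poincar\'e--Lefschetz duality gives
$$
  R_*(M)\cong R_*(N)\oplus R^{\dim N-*}(N)
$$
for $R=K$ and for~$R=K(i)$. For these theories, with~$i\le n$, the map~$N\to S^1$
induces isomorphisms in homology, and therefore also in cohomology.
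This proves~(\ref{closed}) and completes the proof of Theorem~\ref{main-result}.

Corollary~\ref{main-corollary} follows by taking $X=Z\times P$ with~$n=1$
for the first part and $X=N\times P$ for the second.

\section{Limitations and examples}

\subsection{Spheres at higher heights}

We prove Theorem~\ref{Smith-height-two} by showing that, after passing to a join,
a $K(n)$-homology sphere has an Euler class in Morava $E$-theory. A free action would
make a subset of codimension two the zero set of this single class.

Let $E$ be a Morava $E$-theory of height~$n\ge2$ at~$p$. Its coefficient ring
$E^0=W(\FFF_{p^n})[[u_1,\ldots,u_{n-1}]]$ is regular local of dimension~$n$,
and the $p$-series of its formal group law satisfies
$[p](x)\equiv u_1x^p$ modulo~$(p,x^{p+1})$. Let $\bar E$ be the quotient of~$E$
by the maximal ideal. It is an $E$-algebra, and additively a sum of shifts of~$K(n)$.
We need two standard facts.
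\begin{enumerate}
\item \label{even}
  If $\bar E^*(F)$ is finite-dimensional and concentrated in degrees of one parity,
  then $E^*(F)$ is a finitely generated free $E^*$-module whose reduction modulo the
  maximal ideal is~$\bar E^*(F)$ \cite[Proposition~8.4]{HoveyStrickland:99}.
\item \label{BV}
  Let $V=(\ZZZ/p)^2$, with coordinate characters $\lambda_1$,~$\lambda_2$,
  and let $t_1$,~$t_2$ be their Euler classes. Then
  $E^0(BV)=E^0[[t_1,t_2]]/([p](t_1),[p](t_2))$ is a local ring,
  finite and free over~$E^0$.
  In~$\bar E^0(BV)$ one has $t_1^q=t_2^q=0$, where $q=p^n$
  \cite[Section~5]{HopkinsKuhnRavenel:00}.
\end{enumerate}
A subscript~$V$ will indicate Borel cohomology, reduced in the case of pointed spaces.

\begin{lemma}\label{Euler-class}
  Let $X$ be a $V$-complex with $\dim K(n)_*(X)=2$. Then there is an iterated
  join~$X'=X*\cdots*X$ such that the kernel of~$E^0(BV)\to E^0_V(X')$
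  is a principal ideal.
\end{lemma}

\begin{proof}
  By~(\ref{even}), the function spectrum~$F(\susp X,E)$ is a free $E$-module of rank one.
  With its $V$-action it defines a map from~$BV$ to the Picard space of~$E$,
  which is an infinite loop space. Replacing $X$ by its $k$-fold join~$X'$
  replaces $\susp X$ by its $k$-th smash power~$C$ and multiplies this map by~$k$.
  A stable map from a finite complex to~$\Sigma^\infty BV$ has finite order.
  We can therefore choose an even~$k>0$ such that the map for~$X'$ is homotopic to a
  constant on the finite complex~$(S(2q\lambda_1)\times S(2q\lambda_2))/V$.

  For $1\le a,b\le\infty$ put
  $$
    H_{a,b}=\bar E^*_V\bigl((S(a\lambda_1)\times S(b\lambda_2))_+\wedge C\bigr).
  $$
  We call an element of~$H^0_{a,b}$ a Thom class if it restricts to a generator
  of the non-equivariant cohomology of~$C$. By our choice of~$k$,
  there is a Thom class in~$H_{2q,2q}$. Consider the Gysin sequences
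  $$
    H^*_{\infty,b}\longrightarrow H^*_{a,b}\longrightarrow H^{*+1-2a}_{\infty,b}.
  $$
  Restriction from~$a=2q$ to~$a=q$ induces multiplication by~$t_1^q=0$
  on the third term. Hence the restriction of our Thom class to~$H_{q,2q}$
  comes from~$H_{\infty,2q}$, and any preimage is again a Thom class.
  The same argument for the second index yields a Thom class
  in~$H_{\infty,\infty}=\bar E^*_V(C)$.

  By the Thom isomorphism, $\bar E^*_V(C)\cong\bar E^*(BV)$ is finite-dimensional and
  concentrated in even degrees. So the Thom class lifts to~$E^0_V(C)$ by~(\ref{even}).
  The lift is a Thom class for~$E$, by Nakayama's lemma, and consequently
  it generates $E^0_V(C)$ as an $E^0(BV)$-module. The claim now follows from the
  exact sequence $E^0_V(C)\to E^0(BV)\to E^0_V(X')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Smith-height-two}]
  Suppose that such an~$X$ exists. The complex~$X'$ from Lemma~\ref{Euler-class} is
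  non-empty, finite-dimensional and free. Let $e$ generate the kernel
  of~$E^0(BV)\to E^0_V(X')=E^0(X'/V)$. Then $e$ is not a unit.
  Euler classes are nilpotent on a finite-dimensional complex,
  so $t_1$ and~$t_2$ are nilpotent modulo~$e$.

  Over an algebraic closure~$\Omega$ of the fraction field of~$E^0$, the $p$-torsion
  points of the formal group form a group~$(\ZZZ/p)^n$. As $n\ge2$, we can choose two
  independent ones. They define an $E^0$-algebra homomorphism~$E^0(BV)\to\Omega$.
  Its image~$R$ is a complete local domain which contains~$E^0$ and is finite over it.
  In particular, $\dim R=n$.

  The formal sums of $[i](t_1)$ and~$[j](t_2)$, for~$0\le i,j<p$, are $p^2$~distinct
  roots of~$[p](x)$ in~$R$, and they all lie in the ideal~$(t_1,t_2)$.
  Because $R$ is a domain, $[p](x)$ is divisible by the product of the corresponding
  linear factors. Modulo~$(t_1,t_2)$ it is therefore divisible by~$x^{p^2}$.
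  It follows that $p$,~$u_1\in(t_1,t_2)$, whence
  $$
    \dim R/(e)\le\dim R/(t_1,t_2)\le n-2.
  $$
  This contradicts Krull's principal ideal theorem.
\end{proof}

\subsection{Other examples}

The number of spheres in Theorem~\ref{main-result}\,(\ref{open}) is optimal for~$n=2$
by what we have just proved. For general~$n$ it is optimal at least
among actions of the type we have constructed.

\begin{example}
  Let $V=(\ZZZ/p)^n$, and let $X_k\to\cdots\to X_1\to X_0$ be a tower of sphere bundles
  of non-zero $V$-vector bundles over a finite-dimensional $K(n)$-acyclic
  $V$-complex~$X_0$. The base has a fixed point
  by~\cite[Theorem~1.3]{BalderramaKuhn:24}.
  Each non-zero representation of an elementary abelian $p$-group contains a unit vector
  whose isotropy group has index at most~$p$. So $X_k$ has an isotropy group of rank
  at least~$n-k$, and the action can be free only if~$k\ge n$.
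\end{example}

Ordinary homology has to be large in our examples.

\begin{example}
  Let $G=(\ZZZ/2)^r$. VandeBogert's theorem, applied to~$N\times P$, gives
  $\dim H_*(N;\FFF_2)\ge2^{r-n}$, although $N$ is $h$-equivalent to a circle.
  Moreover, for~$r>n$ no finite $h$-acyclic $G$-complex has its isotropy groups
  in~$\cF_n$. Such a complex has Euler characteristic~$1$ and hence a fixed point.
  This is the reason for the circle in Remark~\ref{non-compact}.
\end{example}

Finally, Corollary~\ref{main-corollary} extends to many infinite groups.

\begin{example}
  Let $\Gamma$ be a group of finite virtual cohomological dimension, and let
  $\Gamma_0$ be a torsion-free normal subgroup of finite index.
  By a theorem of Serre \cite[Theorem~VIII.11.1]{Brown:82}, $\Gamma$ acts with finite
  isotropy groups on a finite-dimensional contractible complex~$B$.
  Let $X$ be the manifold given by Corollary~\ref{main-corollary}\,(\ref{K-sphere})
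  for~$\Gamma/\Gamma_0$. Finite subgroups of~$\Gamma$ inject into~$\Gamma/\Gamma_0$,
  so $\Gamma$ acts freely on~$B\times X$. This is a finite-dimensional complex
  with the integral $K$-theory of a sphere. By contrast, a free action on a
  finite-dimensional complex with the homotopy type of a sphere
  forces $\Gamma$ to have periodic cohomology, cf.~\cite{AdemSmith:01}.
\end{example}

\end{document}
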